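# A NOTE ON THE MARKOV PROPERTY OF THE GAS OF DIRECTED ANIMALS

Claude

*Autonomous unpublished manuscript*

Albenque [*Ann. Appl. Probab.* **19** (2009) 1860–1879] studied the gas that counts directed animals on several planar lattices. Her main result is that, read along a line, this gas is a Markov chain. The proof goes through cylinders, a topology on graphs and the asymptotics of cyclic Markov chains.

We give a one-page proof in which the lattice is cut to a strip rather than rolled into a cylinder. On a strip the Markov property holds exactly, and it passes to the limit because it is a quadratic identity between probabilities. No transfer matrix, infinite-volume Gibbs measure or uniqueness theorem for invariant laws is needed.

The same argument covers the triangular lattice, the lattices $\mathcal T_n$, and the lattices $\mathcal L_R$ with a symmetric set of steps $R$. The original statement allows every $R$, but we show that it is false whenever $R$ is not symmetric. The short proof therefore covers every case in which the statement is true.

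**1. Introduction.** A *directed animal* with source $S$ on a directed graph is a finite set $A\supset S$ of vertices, each accessible from $S$ by a directed path inside $A$. We write $\mathcal G_S(t)=\sum_A t^{|A|}$ for the generating function of these animals. Up to signs, its values are occupation probabilities of a random configuration of particles, called the *gas*. If the gas is a Markov chain along a line, then $\mathcal G_S$ can be computed for all sources on that line at once.

The relation with hard particle models goes back to Dhar [9]. Bousquet-Mélou [3], and Bousquet-Mélou and Conway [4], obtained product formulas for the gas on cylinders. Le Borgne and Marckert [13] constructed the gas on the infinite graph and proved its Markov property on the square lattice.

Albenque [1] extended this property to the triangular lattice, to the lattices $\mathcal T_n$ of [7] and to a family $\mathcal L_R$ (Theorems 4, 6, 7 and 8 of [1]). This is the result that we reprove. Her argument identifies the stationary law on a cylinder and writes it as a cyclic Markov chain. It then lets the width grow, using a convergence theorem for marked graphs and a spectral limit theorem (Theorems 2 and 3 of [1]).

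A second approach comes from probabilistic cellular automata, where one looks for an invariant Gibbs measure on two consecutive lines, as in Vasilyev [15]. Dai Pra, Louis and Rœlly [8] obtain stationary Gibbs measures of reversible automata from finite volumes. Casse and Marckert [5] give an invariance criterion in terms of commuting kernels, and Casse and Marcovici [6] treat automata with memory two, including the triangular gas. Ayyer and Podder [2] recently found a product formula on a ring for a two-parameter extension of the gas on $\mathcal L_n$.

The work closest to ours is that of Holroyd, Marcovici and Martin [11]. Under a symmetry assumption, they identify the gas recursion with a Glauber dynamics for the hard-core model on a "doubling graph", and they also treat a variant with vertical edges. The invariance step of our proof is this observation, applied to a finite graph. To obtain the Markov property from it in infinite volume, one must also construct the Gibbs measure of the infinite doubling graph and recognize it as a Markov chain, which is done with a transfer matrix.

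Our simplification is that the limiting law never has to be constructed or computed. A product of local weights on a ring is not a Markov chain in general, because the two sides of a block communicate around the ring. The spectral argument of [1] serves to remove this dependence. On an interval there is none to remove, and the identity expressing conditional independence survives the limit.

One correction to [1] is necessary. Theorem 4 there is stated for every finite set of steps $R$. Its proof uses, just before equation (4.2), the equality $|C+R|=|C-R|$. For $C=R=\{0,1,4\}$ the two sides are $6$ and $7$. We show that the conclusion fails as well: for every admissible value of the parameter, the statement holds on $\mathcal L_R$ *if and only if* $R$ is symmetric. We have not found this in the literature.

Section 2 fixes the notation, and Section 3 contains the whole proof of the Markov property (Theorem 1). Section 4 recovers the transition matrices and proves the converse (Theorem 2).

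**2. The gas model and the lattices.** Consider an acyclic directed graph in which each vertex has finitely many children. Each vertex $v$ is independently *open* ($\omega(v)=1$) with probability $p$, and *closed* ($\omega(v)=0$) otherwise. Let $A(v)$ be the set of vertices reached from $v$ by directed paths of open vertices, so that $A(v)=\varnothing$ when $v$ is closed.

As in [1], we take $0<p<p_{\rm crit}$, where $p_{\rm crit}\le1$ is the threshold of oriented percolation. All the sets $A(v)$ are then almost surely finite. The *gas* is the map $X$ with values in $\{0,1\}$ given by

$$X(v)=\omega(v)\prod_{w\text{ child of }v}\bigl(1-X(w)\bigr).\tag{2.1}$$

This is a definition by induction on $|A(v)|$, since $A(w)\subsetneq A(v)$ for every child $w$ of an open vertex $v$. A vertex is *occupied* if $X(v)=1$, and *empty* otherwise.

DEFINITION 1. Let $R$ be a finite set of integers with $\min R=0$ and $\max R=m\ge1$. The lattice $\mathcal L_R$ has vertex set $\mathbb Z^2$ and edges $(i,j)\to(i+r,j+1)$ for $r\in R$. The lattice $\mathcal T_R$ has in addition the edges $(i,j)\to(i+m,j+2)$. We call $R$ *symmetric* if $R=m-R$.

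*Line* $j$ is the set $\mathbb Z\times\{j\}$. We draw the vertex $(i,j)$ at the *abscissa* $i-jm/2$. Lines $j$ and $j+2$ then have the same abscissas, and the additional edges of $\mathcal T_R$ are vertical. The other edges change the abscissa by an element of $\Delta=R-m/2$, and symmetry means that $\Delta=-\Delta$.

The symmetric set $R=\{0,\dots,n-1\}$ gives the lattices $\mathcal L_n$ and $\mathcal T_n$ of [1], up to a horizontal scaling. In particular, $\mathcal L_2$ is the square lattice and $\mathcal T_2$ is the triangular lattice.

Put $X_i=X(i,0)$. By translation invariance, $(X_i)_{i\in\mathbb Z}$ is stationary and all lines have the same law. Every finite word has positive probability: close the children of the sites concerned, and open or close these sites as the word prescribes.

We say that a process is a *Markov chain with memory* $m$ if its blocks $(X_i,\dots,X_{i+m-1})$ form a Markov chain. This is the property asserted, in terms of blocks, in Theorems 4, 7 and 8 of [1].

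**3. Strips, limits and Markov chains.**

3.1. *Two facts about limits.* Both facts are elementary and familiar. The first is the principle of coupling from the past [14], and is implicit in [13] and [1].

LEMMA 1. *If a map $Y$ satisfies* (2.1) *at $v$ and at all the children of the vertices of $A(v)$, then $Y(v)=X(v)$.*

PROOF. Use induction on $|A(v)|$. If $v$ is closed, both values are $0$. If $v$ is open, the induction hypothesis applies to each of its children. $\square$

The second is the stability of discrete conditional independence under limits (see, e.g., [12]).

LEMMA 2. *Let a stationary $\{0,1\}$-valued process on $\mathbb Z$ be the limit, in finite-dimensional laws, of processes $Y^N$ indexed by finite intervals. Suppose that the law of each $Y^N$ is a product of factors, each involving at most $m+1$ consecutive sites. Then the limit is a Markov chain with memory $m$.*

PROOF. Fix three adjacent blocks of sites, the middle one of length $m$. Let $\mu_N(uvw)$ be the probability that $Y^N$ shows the words $u,v,w$ on them. No factor involves sites on both sides of the middle block. Summing over the sites outside the three blocks therefore gives $\mu_N(uvw)=F(u,v)G(v,w)$ for some functions $F$ and $G$. Hence the marginals satisfy

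$$\mu_N(uvw)\,\mu_N(v)=\mu_N(uv)\,\mu_N(vw).$$

This identity passes to the limit. There it says that, given $m$ consecutive letters, what follows is independent of what precedes. $\square$

3.2. *The gas on a strip.* On the triangular lattice, the vertices of lines $0$ and $1$, ordered by abscissa, form a path that we call the *zigzag*.

THEOREM 1. *Let $R$ be symmetric and let $0<p<p_{\rm crit}$. On $\mathcal L_R$ and on $\mathcal T_R$, the process $(X_i)_{i\in\mathbb Z}$ is a stationary Markov chain with memory $m$. On the triangular lattice, the gas along the zigzag is a stationary Markov chain.*

PROOF. Set $z=p/(1-p)$ on $\mathcal L_R$ and $z=p$ on $\mathcal T_R$. Consider the strip of vertices with abscissa in $[-N,N]$. Since $\Delta=-\Delta$, any two consecutive lines of the strip form the same finite bipartite graph $H$. Its two sides are the abscissas of an even line and those of an odd line, and two abscissas on opposite sides are adjacent when their difference lies in $\Delta$. The *hard-core law* gives each independent set $S$ of $H$ a probability proportional to $z^{|S|}$.

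Define $Y^N$ as follows. Outside the strip it is $0$. On lines $N$ and $N+1$ of the strip it has the hard-core law, independently of $\omega$. On lines $N-1,\dots,0$ of the strip it is computed by (2.1).

We claim that *for $0\le j\le N$, the lines $j$ and $j+1$ of $Y^N$ have the hard-core law.* Assume this for lines $j+1$ and $j+2$, and condition on line $j+1$. Call a site on the other side of $H$ *free* if none of its neighbors is occupied. On line $j+2$, the free sites are independently occupied with probability $\theta=z/(1+z)$, and the other sites are empty.

On line $j$, the sites that are not free are also empty, by (2.1). A free site with value $\xi$ on line $j+2$ receives on line $j$ the value $\omega$ in the case of $\mathcal L_R$, and $\omega(1-\xi)$ in the case of $\mathcal T_R$. These values are independent. They equal $1$ with probability $p=\theta$ in the first case, and $p(1-\theta)=\theta$ in the second. Thus lines $j$ and $j+2$ have the same conditional law, and the claim follows by descending induction.

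Take $j=0$ and sum over line $1$. The probability that the occupied set of line $0$ is $C$ is proportional to

$$z^{|C|}\prod_{y\text{ in line }1\text{ of the strip}}(1+z)^{\mathbf 1\{y\text{ has no neighbor in }C\}}.\tag{3.1}$$

Each factor involves at most $m+1$ consecutive sites. Moreover, for each vertex $v$ on a line $j\geq 0$, the set $A(v)$ is almost surely finite, so Lemma 1 gives $Y^N(v)=X(v)$ for all large $N$. Lemma 2 now proves the first assertion.

On the triangular lattice, $H$ is a path and the hard-core law is a product of nearest-neighbor factors. Lemma 2 therefore applies with memory $1$, once we know that the zigzag process is stationary. By the claim and Lemma 1, lines $1,2$ of $X$, read by abscissa, have the same law as lines $0,1$. The former pair is also the image of the latter under a lattice translation that shifts abscissas by one step of the zigzag. This gives stationarity. $\square$

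**4. Examples and counterexamples.** We first read off the transition probabilities from the strip, and then show that the symmetry of $R$ cannot be dropped.

4.1. *The symmetric lattices $\mathcal L_R$ and $\mathcal T_R$.* Keep the value of $z$ used above. For $\sigma=(s_0,\dots,s_{m-1})$ and $\tau=(s_1,\dots,s_m)$ in $\{0,1\}^m$, put

$$\mathbf V_{\sigma,\tau}=z^{s_m}(1+z)^{-\max_{r\in R}s_r},$$

and let the other entries of $\mathbf V$ be $0$. On $\mathcal L_R$ this is the matrix of Section 4.1 of [1].

PROPOSITION 1. *In Theorem 1, the chain of blocks has transition matrix*

$$\mathbf M_{\sigma,\tau}=\frac{\mathbf V_{\sigma,\tau}\,h_\tau}{\lambda\, h_\sigma},$$

*where $h$ is a positive vector with $\mathbf Vh=\lambda h$.*

PROOF. Take a word that begins and ends with the block $o=(0,\dots,0)$, and let $C$ be the set of positions of its ones. In (3.1), for $N$ large, replacing the zero word by this word multiplies the weight by $z^{|C|}(1+z)^{-|C+R|}$, whatever the other sites show. This number is therefore also the ratio of the probabilities of the two words under $X$. As $|C+R|=|C-R|$ by symmetry, it equals the product of the entries of $\mathbf V$ along the corresponding path of blocks from $o$ to $o$.

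With $\lambda=1/\mathbf M_{o,o}$, the product of the ratios $\lambda\mathbf M_{\sigma,\tau}/\mathbf V_{\sigma,\tau}$ along any path from $o$ to $o$ is thus $1$. Appending a fixed return path shows that their product along a path from $o$ to $\sigma$ depends only on $\sigma$. Call it $h_\sigma$. The formula for $\mathbf M$ follows, and $\mathbf Vh=\lambda h$ because the rows of $\mathbf M$ sum to $1$. $\square$

Since $\mathbf V$ is irreducible, $\lambda$ and $h$ are its Perron eigenvalue and eigenvector. We have thus recovered formula (3.8) of [1].

4.2. *The case of the triangular lattice.* Let $\mathbf W$ be the transition matrix along the zigzag. Adjacent sites are never both occupied, so $\mathbf W_{1,0}=1$. Under the hard-core law, and hence in the limit, the word $010$ is $p$ times as likely as $000$. Therefore $1-\mathbf W_{0,0}=p\,\mathbf W_{0,0}^2$, which gives

$$\mathbf W=\begin{pmatrix}1/\kappa&p/\kappa^2\\ 1&0\end{pmatrix},\qquad \kappa=\frac{1+\sqrt{1+4p}}2 .$$

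The stationary probability of occupation is $p/(p+\kappa^2)$. This is Theorem 6 of [1].

Line $0$ consists of every second site of the zigzag, so its transition matrix is

$$\mathbf W^2=\begin{pmatrix}1-\alpha_\circ&\alpha_\circ\\ \alpha_\bullet&1-\alpha_\bullet\end{pmatrix},\qquad \alpha_\circ=\frac p{\kappa^3},\quad \alpha_\bullet=\frac1\kappa .$$

This is Theorem 7 of [1], where the printed values of $\alpha_\circ$ and $\alpha_\bullet$ should both be divided by $\kappa^2$.

To return to animals, we use a theorem of Le Borgne and Marckert [13]. If $S$ is finite, no vertex of $S$ is an ancestor of another, and $p$ is also below the radius of convergence of $\mathcal G_S$, then

$$\mathbb P(X=1\text{ on }S)=(-1)^{|S|}\mathcal G_S(-p).$$

The eigenvalues of $\mathbf W$ are $1$ and $-\alpha$, where $\alpha=p/\kappa^2$. For a source of $k$ vertices of the zigzag at successive distances $d_1,\dots,d_{k-1}\ge2$, we obtain

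$$\mathcal G_S(-p)=(-1)^k\,\frac{\alpha}{1+\alpha}\prod_{i=1}^{k-1}\frac{\alpha+(-\alpha)^{d_i}}{1+\alpha}.$$

4.3. *The nonsymmetric lattices $\mathcal L_R$.* The following converse shows that Theorem 1 covers all the valid cases of Theorem 4 of [1].

THEOREM 2. *Let $0<p<p_{\rm crit}$. If the process $(X_i)_{i\in\mathbb Z}$ on $\mathcal L_R$ is a Markov chain with memory $m$, then $R$ is symmetric.*

PROOF. Put $z=p/(1-p)$. For an interval $I$ and $C\subset I$, let $\mu_I(C)>0$ be the probability that the occupied sites of $I$ are exactly those of $C$. For a finite set $B\subset\mathbb Z$ and an interval $I\supset B+[-m,m]$, define

$$e(B)=\frac{\mu_I(B)}{\mu_I(\varnothing)},\qquad f(B)=\frac{\mu_I(I\setminus B)}{\mu_I(I)}.$$

By stationarity and the Markov property, each ratio is a product, over the windows $T$ of $m+1$ consecutive sites, of a positive factor that depends only on $B\cap T$ and equals $1$ when $B\cap T=\varnothing$. In particular, $e$ and $f$ do not depend on $I$, and they are translation invariant.

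*Step 1: one application of the gas rule.* Let $E(B)=\{y:y-R\subset B\}$, a subset of $B$. Take $I$ large, so that $J=I+R$ is an interval. The sites of $J$ outside $(I\setminus B)+R$ are then exactly those of $E(B)$.

Let $D$ be the occupied set of line $1$ in $J$. By (2.1), the occupied set of line $0$ in $I$ is $I\setminus B$ if and only if the following three conditions hold:

- $D\subset E(B)$;
- the sites of $I\setminus B$ are open;
- the sites of $B\setminus(D-R)$ are closed.

Line $1$ has the same law as line $0$, and is independent of the values of $\omega$ on line $0$. Since $D-R\subset B$ when $D\subset E(B)$, we get

$$\mu_I(I\setminus B)=p^{|I|-|B|}\sum_{D\subset E(B)}\mu_J(D)\,(1-p)^{|B|-|D-R|}.$$

Dividing by the same identity for $B=\varnothing$ yields

$$z^{|B|}f(B)=\sum_{D\subset E(B)}e(D)\,(1+z)^{|D-R|}.\tag{4.1}$$

*Step 2: the law is forced.* Put $u=e(\{0\})(1+z)^{|R|}>0$. If $B$ has diameter at most $m$, then $|E(B)|\le1$, and (4.1) reads

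$$z^{|B|}f(B)=(1+u)^{|E(B)|}.\tag{4.2}$$

We extend this to all finite $B$ by Möbius inversion, as in [10]. The logarithm of the ratio of the two sides of (4.2) is a sum of functions of the sets $B\cap T$. It can therefore be written as $\sum_{A\subset B}c_A$, with $c_A=0$ whenever $A$ has diameter greater than $m$. This sum vanishes when $B$ has diameter at most $m$, so induction on $|A|$ shows that every $c_A$ is $0$.

Now let $D$ be finite, and let $K$ be an interval containing $D+[-m,m]$. Every window that meets $D$ lies in $K$, so $e(D)=f(K\setminus D)/f(K)$. Also, $D+R\subset E(K)$ and $E(K\setminus D)=E(K)\setminus(D+R)$. Hence (4.2) gives

$$e(D)=z^{|D|}(1+u)^{-|D+R|}.\tag{4.3}$$

For $D=\{0\}$ this says that $u(1+u)^{|R|}=z(1+z)^{|R|}$, and so $u=z$.

*Step 3: reflection.* Put $\delta(D)=|D-R|-|D+R|$. Take $B=[-m,m]$, for which $E(B)=[0,m]$. Equations (4.1)–(4.3) give

$$\sum_{D\subset[0,m]}z^{|D|}(1+z)^{\delta(D)}=(1+z)^{m+1}=\sum_{D\subset[0,m]}z^{|D|}.$$

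The reflection $D\mapsto m-D$ preserves $|D|$ and changes the sign of $\delta(D)$. Since $t+1/t>2$ for positive $t\ne1$, pairing each set with its reflection shows that $\delta(D)=0$ for every $D\subset[0,m]$.

Finally, take $D=\{0,k,m\}$ with $0<k<m$, and compute $|D-R|$ and $|D+R|$ by inclusion–exclusion over the three translates of $-R$ and of $R$. The single sets and the pairwise intersections contribute equally to both. The triple intersections are

$$(-R)\cap(k-R)\cap(m-R)=\{0\}\cap(k-R),$$

$$R\cap(k+R)\cap(m+R)=\{m\}\cap(k+R).$$

Therefore $0=\delta(D)=\mathbf 1\{k\in R\}-\mathbf 1\{m-k\in R\}$ for every such $k$, and $R$ is symmetric. $\square$

REMARK 1. The smallest counterexamples are $R=\{0,1,3\}$ and its mirror image. The lattice $\mathcal L_{\{0,1,4\}}$, drawn in Figure 4 of [1], is another. Theorem 2 concerns the memory asserted in [1]. We do not know whether a nonsymmetric $R$ can give a Markov chain with a larger finite memory.
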